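# $H^\infty$ commutes with complex interpolation of UMD spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X[z]$, $|z|<1$, be the Banach bundle obtained by complex interpolation from a family $X[\zeta]$, $|\zeta|=1$. We show that holomorphic functions of a second variable with values in $X[0]$ extend to sections over the bidisc with control of the supremum norm. The best general bound is, up to an absolute factor, the geometric mean of the norms of the Riesz projection on the boundary fibres. It follows that the disc algebra and $H^\infty$ commute with complex interpolation of arbitrary UMD pairs, and that Jones's interpolation theorem holds for such pairs. These properties characterize UMD. We also prove the corona theorem for Banach bundles that Peetre asked about in 1981.

## 0. Introduction

Peetre's report [14] treats the complex method as $H^\infty$ function theory in a Banach bundle, with the interpolation of infinitely many spaces as its declared goal. After carrying over Carleson's interpolation theorem and the $\bar\partial$ problem, he asks what else survives. He names the corona problem, about which he is pessimistic, and the theory of $H^p$. We treat two central theorems from these areas: Jones's theorem on the complex interpolation of Hardy spaces [10] and the corona theorem [8].

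Our main result (sec. 5, theorem) is an extension theorem. Let $X[\zeta]$ be a family of Banach spaces on the circle. Suppose that the Riesz projection has norm at most $b(\zeta)$ on $L^2(X[\zeta])$, and put
$$B=\exp\int\log b(\zeta)\,d\zeta .$$
If $f(w)$ is a disc algebra function of finite rank with values in the unit ball of $X[0]$, then there is a holomorphic $F(z,w)$ with
$$F(0,w)=f(w),\qquad \|F(\zeta,w)\|_{X[\zeta]}\le cB .$$
For every prescribed $b$, no constant smaller than $B$ will do (sec. 7, proposition). So the Szegő condition $\log b\in L^1$ is the exact one.

For a pair $(X_0,X_1)$ of UMD spaces, with $X_\theta=[X_0,X_1]_\theta$, we deduce (sec. 6, theorem)
$$[A(X_0),A(X_1)]_\theta=A(X_\theta),\tag{A}$$
$$[H^\infty(X_0),H^\infty(X_1)]^\theta=H^\infty(X_\theta),\tag{B}$$
$$[H^{p_0}(X_0),H^{p_1}(X_1)]_\theta=H^p(X_\theta).\tag{C}$$
Here $A$ is the disc algebra, $1\le p_0<\infty$, $1\le p_1\le\infty$ and $1/p=(1-\theta)/p_0+\theta/p_1$. Conversely, if one of these formulas holds for all pairs of copies of $L^2(X)$, then $X$ is UMD (sec. 7, theorem).

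For $1<p_0,p_1<\infty$, formula (C) follows from the boundedness of the Riesz projection. See Blasco–Xu [3], which also contains a counterexample for general pairs. At $H^\infty$ there is no bounded projection. That endpoint has been reached for lattices by Kisliakov–Xu [12] (see also Kalton [11]), for Schatten classes by Pisier [15], and for the real method by Calderón–Zygmund decompositions [13]. To our knowledge (A), (B) and the case $p_1=\infty$ of (C) are new for general UMD pairs, as is the sharp theorem for families. They apply, for instance, to any pair $(X,\operatorname{dom}S)$ with $S$ a closed operator on a UMD space, and they require no description of $X_\theta$.

The corona theorem (sec. 3, theorem) holds for every family, with no geometric hypothesis. It is a short consequence of duality and of Uchiyama's corona theorem for $\ell^\infty$ data [18]. Uchiyama's theorem also supplies half of the proof of the main result. We first extend $\varphi f$, where the scalar factor $\varphi$ is large at a prescribed point, and then divide these factors out. Combining a weak type inequality with an outer function, as we do in the first step, is an idea of Bourgain [5] and Kislyakov.

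## 1. Families of Banach spaces and their dual sections.

Let $D$ be the unit disc and $T$ the circle. Integrals over $T$ are normalized, and $\pi_a$ is harmonic measure at $a\in D$. The interpolation variable is $z$, with boundary values $\zeta$. The second variable is $w$, with boundary values $t$. The letter $c$ denotes absolute constants.

A *family* consists of a complex vector space $\Delta$ and norms $\|\cdot\|_\zeta$ ($\zeta\in T$) on it. We assume that they all dominate one fixed norm, and that $\zeta\mapsto\|x\|_\zeta$ is bounded and measurable for each $x$. A *section* is a finite sum $F(z)=\sum\varphi_k(z)x_k$ with $\varphi_k\in H^\infty$ and $x_k\in\Delta$. Following [9], put
$$\|F\|=\operatorname{ess\,sup}\|F(\zeta)\|_\zeta,\qquad \|x\|_a=\inf\{\|F\|:F(a)=x\}\quad(a\in D).$$
The completions of $\Delta$ in these norms are $X[\zeta]$ and $X[a]$.

Dividing $F$ by the outer function of modulus $\|F(\zeta)\|_\zeta+\varepsilon$ gives Calderón's inequality
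$$\|F(a)\|_a\le\exp\int\log\|F(\zeta)\|_\zeta\,d\pi_a(\zeta).\tag{1}$$
We also need a form of Hölder's inequality. If $u\ge0$, $\int u(\zeta,t)\,dt\le U(\zeta)$ and $\log U\in L^1$, then
$$\int\exp\Big(\int\log u(\zeta,t)\,d\zeta\Big)dt\le\exp\int\log U(\zeta)\,d\zeta .\tag{2}$$
To see this, apply the arithmetic–geometric mean inequality to $u/U$.

**Example.** For a pair $(X_0,X_1)$ take $\Delta=X_0\cap X_1$. Transfer the two norms to $T$ by a conformal map of $D$ onto the strip that sends $0$ to $\theta$. Then $X[0]=X_\theta$ isometrically. One inequality is Peetre's theorem that $H^\infty$ functions may be used to define $X_\theta$ [14, sec. 4]. The other is Stafney's lemma [17], which says that for $x\in\Delta$ finite sums suffice in computing $\|x\|_{X_\theta}$.

A *dual section* of norm $\le M$ is a linear map $L:\Delta\to H^\infty$, written $x\mapsto(z\mapsto L_zx)$, such that $|L_\zeta x|\le M\|x\|_\zeta$ a.e. for each $x$. On a subspace of countable dimension the exceptional null set can be chosen independently of $x$.

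**Lemma.** (i) *A linear map $L$ from $\Delta$ to the holomorphic functions is a dual section of norm $\le M$ if and only if $|L_ax|\le M\|x\|_a$ for all $a\in D$ and $x\in\Delta$.*

(ii) *Every functional on $X[a]$ of norm $\le M$ equals $L_a$ for some dual section $L$ of norm $\le M$.*

*Proof.* (i) If $L$ is a dual section and $F$ is a section, then $L_zF(z)$ belongs to $H^\infty$ and has norm at most $M\|F\|$. Conversely, (1) gives $|L_ax|\le M\int\|x\|_\zeta\,d\pi_a$, and Fatou's theorem applies.

(ii) Let $\ell$ be the functional. By (1), $|\ell(F(a))|\le M\int\|F(\zeta)\|_\zeta\,d\pi_a$. Extend $F\mapsto\ell(F(a))$ to $L^\infty\otimes\Delta$ with the same bound. For fixed $x$ the extension has the form
$$\varphi x\mapsto\int\varphi(\zeta)L_\zeta x\,d\pi_a,\qquad |L_\zeta x|\le M\|x\|_\zeta\ \text{ a.e.}$$
This integral equals $\varphi(a)\ell(x)$ for $\varphi\in H^\infty$. Hence $Lx\in H^\infty$ and $L_ax=\ell(x)$. $\square$

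## 2. Digression on Uchiyama's theorem.

The following result is due to Uchiyama [18]; see also [16]. His preprint is unpublished, so we give a proof. It uses stopping times in the manner of Varopoulos [19]. What matters below is that $K(\delta)$ does not depend on $n$.

**Lemma.** *Let $f_1,\dots,f_n$ be holomorphic near $\overline D$, with $\delta\le\max_j|f_j|\le1$ on $\overline D$. Then there are $k_j\in A$ with*
$$\sum f_jk_j=1,\qquad \sum|k_j|\le K(\delta)=c\,\delta^{-2}\log(e/\delta).$$

*Proof.* Give $A^n$ the norm $\|k\|=\max\sum|k_j|$. Let $\lambda$ be a measure on $T$ such that $|\int\sum f_jk_j\,d\lambda|\le\|k\|$ for all $k$. It suffices to prove that $|\lambda(T)|\le K(\delta)/2$. Indeed, the Hahn–Banach theorem then makes $1$ a uniform limit of sums $\sum f_jk_j$ with $\|k\|\le K(\delta)/2$, and we divide by such a sum of modulus at least $1/2$.

There are a positive measure $\nu$ of mass at most $1$ and functions $m_j$ with $|m_j|\le1$ such that each $f_j\lambda-m_j\nu$ annihilates $A$. By the theorem of F. and M. Riesz, this measure is $h_j\,dt$ with $h_j\in H^1$ and $h_j(0)=0$. Write $\lambda=\phi\,dt+\lambda_s$ and $\nu=v\,dt+\nu_s$, with $\lambda_s,\nu_s$ singular. Then
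$$\delta|\lambda_s|\le\nu_s,\qquad |f_j\phi-h_j|\le v .\tag{1}$$
Let $W$ be the outer function of modulus $1+v$, so that $\|W\|_1\le2$. It follows from (1) that
$$|f_ih_j-f_jh_i|\le2|W|\quad\text{in }D.\tag{2}$$

Let $\omega_s$ be Brownian motion started at $0$, with exit time $\tau$ from $D$. Doob's inequality applied to $|h|^{1/2}$ gives $\mathbb E\sup_s|h(\omega_s)|\le4\|h\|_1$ for $h\in H^1$.

Put $\tau_0=0$. If $\tau_r<\tau$, let $j_r$ be the first index with $|f_{j_r}(\omega_{\tau_r})|\ge\delta$. Let $\tau_{r+1}$ be the first later time at which $|f_{j_r}(\omega_s)|=\delta/e$, or $\tau$ if there is none. By uniform continuity the process ends after finitely many steps. Call the last index $J$.

Between $\tau_r$ and $\tau_{r+1}$, the martingale $\log|f_{j_r}(\omega_s)|$ stays in $[\log\delta-1,0]$, and it starts at or above $\log\delta$. So the conditional probability that $\tau_{r+1}<\tau$ is at most $1-1/\log(e/\delta)$. Hence, from any stopping time on, the conditional expected number of times $\tau_r<\tau$ is at most $\log(e/\delta)$. Apply this at the first time that $|W(\omega_s)|$ exceeds a given level, and integrate over the level. This gives
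$$\mathbb E\sum_{\tau_r<\tau}|W(\omega_{\tau_r})|\le\log(e/\delta)\,\mathbb E\sup_s|W(\omega_s)|\le8\log(e/\delta).\tag{3}$$

Set $q_j=h_j/f_j$. The process equal to $q_{j_r}(\omega_s)$ on $[\tau_r,\tau_{r+1})$ starts at $0$. It is dominated by the integrable variable $(e/\delta)\sum_j\sup_s|h_j(\omega_s)|$, and it is a martingale between the switching times. Therefore
$$\mathbb E\,q_J(\omega_\tau)=\mathbb E\sum_{r\ge1,\ \tau_r<\tau}(q_{j_r}-q_{j_{r-1}})(\omega_{\tau_r}).$$
By (2), each jump has modulus at most $2e\delta^{-2}|W(\omega_{\tau_r})|$. By (1), $|\phi-q_J|\le ev/\delta$ at $\omega_\tau$. Together with (3) this yields
$$|\lambda(T)|\le e/\delta+16e\,\delta^{-2}\log(e/\delta).\qquad\square$$

## 3. The corona theorem for Banach bundles.

Call a field of vectors $f(z)\in X[z]$ ($z\in D$) *holomorphic* if $L_zf(z)$ is holomorphic for every dual section $L$. Sections are holomorphic in this sense, and so are their bounded pointwise limits in the fibre norms. For a pair, every function in Peetre's space $H^\infty(\overline X)$ is a holomorphic field. ⟨1⟩

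**Theorem.** *Let $f$ be a holomorphic field in an arbitrary family, with $\delta\le\|f(z)\|_z\le1$ in $D$. Then there is a dual section $L$ of norm at most $K(\delta/2)$ such that $L_zf(z)=1$ for all $z\in D$.*

*Proof.* Fix $\rho<1$. By the lemma of sec. 1 and compactness, there are finitely many dual sections $L^j$ of norm $\le1$ with $\max_j|L^j_zf(z)|\ge\delta/2$ for $|z|\le\rho$. Apply the lemma of sec. 2 to these scalar functions on that disc, and put
$$L^{(\rho)}_z=\sum k_j(z)L^j_z\qquad(|z|<\rho).$$
This functional has norm at most $K(\delta/2)$ on $X[z]$ and takes the value $1$ at $f(z)$.

Let $L_z$ be its weak\* limit along an ultrafilter with $\rho\to1$. Both properties persist, and $L_zx$ is holomorphic for $x\in\Delta$ by Montel's theorem. Part (i) of the lemma of sec. 1 shows that $L$ is a dual section. $\square$

**Remark.** If $X_0\cap X_1$ is dense in both members of a pair, then $L$ takes values in $X_0'+X_1'$. Its boundary values map $L^1$ boundedly into $X_0'$ and $X_1'$ respectively. So the solution belongs to the space denoted $H_\infty(\overline{X'})$ in [14].

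## 4. Extension up to a scalar factor.

Let $P$ be the Riesz projection onto the frequencies $n\ge0$, and let $\beta(Y)$ be its norm on $L^2(T;Y)$. By the theorems of Burkholder [6] and Bourgain [4], $\beta(Y)<\infty$ exactly when $Y$ is UMD. The vector valued Calderón–Zygmund theorem [1] shows that $P$ is of weak type $(1,1)$ with constant $c\beta(Y)$. Hence
$$\int\|P\phi\|_Y^{1/2}\,dt\le c_0\big(\beta(Y)\|\phi\|_{L^1(Y)}\big)^{1/2},\tag{1}$$
with $c_0$ absolute. By reflection, the same holds for the projection onto $n\le0$. The quantity $\beta$ does not increase on passing to a subspace, and $\beta(Y')=\beta(Y)$ for finite dimensional $Y$.

In this section and the next we assume that $\beta(X[\zeta])\le b(\zeta)$, where $b\ge1$ is measurable and $B=\exp\int\log b<\infty$.

Let $\mathcal A=A\otimes\Delta$, regarded as a space of functions of $w$. The norms
$$|g|_\zeta=\max_{t\in T}\|g(t)\|_\zeta$$
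make $\mathcal A$ into a family. Denote its interpolated norm at the origin by $|g|_0$. Thus $|g|_0$ is the infimum of $\operatorname{ess\,sup}_\zeta\max_t\|F(\zeta,t)\|_\zeta$ over all $F\in H^\infty\otimes A\otimes\Delta$ with $F(0,\cdot)=g$.

The following facts are immediate. We have $\max_t\|g(t)\|_0\le|g|_0$, and $|\varphi g|_0\le\|\varphi\|_\infty|g|_0$ for $\varphi\in A$. The norm $|\cdot|_0$ is invariant under automorphisms of the $w$-disc. If $g_\rho(w)=g(\rho w)$, then $|g-g_\rho|_0\to0$ as $\rho\to1$, because $g$ has finite rank.

**Lemma.** *There is an absolute constant $\delta_0>0$ with the following property. If $f\in\mathcal A$, $\max_t\|f(t)\|_0<1$ and $a\in D$, then some $\varphi\in A$ satisfies*
$$\|\varphi\|_\infty\le1,\qquad|\varphi(a)|>\delta_0,\qquad|\varphi f|_0\le B .$$

*Proof.* By conformal invariance we may take $a=0$. Put
$$\gamma=\sup\{|\varphi(0)|:\ \varphi\in A,\ \|\varphi\|_\infty\le1,\ |\varphi f|_0\le B\}>0 .$$
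We must bound $\gamma$ from below. By the Hahn–Banach theorem there are functionals $\lambda$ on $A$ and $\ell$ on $\mathcal A$ with
$$\varphi(0)=\lambda(\varphi)+\ell(\varphi f)\quad(\varphi\in A),\qquad\|\lambda\|\le\gamma,\qquad|\ell(g)|\le\frac\gamma B|g|_0 .\tag{2}$$
Apply the lemma of sec. 1 to the family $\mathcal A$. It gives a dual section $L$ of norm $\le\gamma/B$ with $L_0=\ell$.

The compact set $f(T)$ lies in the open unit ball of a finite dimensional subspace of $(\Delta,\|\cdot\|_0)$. It is therefore contained in the convex hull of finitely many points of that ball. So there is a finite dimensional $V\subset\Delta$ such that every $f(t)$ equals $G_t(0)$ for some $V$-valued section $G_t$ with $\|G_t\|\le1$.

Fix $\rho<1$ and define the Cauchy transform $u(z,t)\in V'$ by
$$u(z,t)x=\sum_{n\ge0}\rho^n\,\bar t^{\,n}\,L_z(w^nx),\qquad x\in V .$$
Put $h(t)=u(0,t)f(t)$. Expanding in power series gives
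$$\ell(O_\rho f_\rho)=\int O(t)h(t)\,dt\qquad(O\in H^\infty).\tag{3}$$

**Claim.** $\displaystyle\int|h|^{1/2}\,dt\le c_0\gamma^{1/2}$.

*Proof of the claim.* Let $V_\zeta$ denote $V$ with the norm $\|\cdot\|_\zeta$. For almost every $\zeta$, the functional $L_\zeta$ has norm $\le\gamma/B$ on the $V_\zeta$-valued analytic polynomials. It is thus represented by a $V_\zeta'$-valued measure of total variation at most $\gamma/B$. The function $u(\zeta,\cdot)$ is the part with frequencies $\le0$ of the Poisson integral of this measure at radius $\rho$. By (1),
$$\int\|u(\zeta,t)\|_{V'_\zeta}^{1/2}\,dt\le c_0\big(b(\zeta)\gamma/B\big)^{1/2}.$$
For fixed $t$, the scalar function $z\mapsto u(z,t)G_t(z)$ belongs to $H^\infty$ and equals $h(t)$ at the origin. Jensen's inequality gives
$$|h(t)|^{1/2}\le\exp\int\log\|u(\zeta,t)\|^{1/2}_{V'_\zeta}\,d\zeta .$$
Now integrate in $t$ and use formula (2) of sec. 1. The geometric mean of $b$ cancels $B$, and the claim follows.

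*End of the proof.* Let $O$ be the outer function of modulus $(1+|h|/\gamma)^{-1}$ with $O(0)>0$. Then $|O|\le1$ and $|Oh|\le\gamma$. Since $\log(1+s)\le\sqrt s$, the claim gives $O(0)\ge e^{-c_0}$. Take $\varphi=O_\rho$ in (2) and use (3):
$$e^{-c_0}\le|\lambda(O_\rho)|+|\ell(O_\rho f_\rho)|+|\ell(O_\rho(f-f_\rho))|\le2\gamma+\frac\gamma B|f-f_\rho|_0 .$$
Letting $\rho\to1$ we get $\gamma\ge e^{-c_0}/2$. So $\delta_0=e^{-c_0}/3$ works. $\square$

## 5. The extension theorem.

**Theorem.** *Suppose that $\beta(X[\zeta])\le b(\zeta)$ and $B=\exp\int\log b<\infty$. Then for every $f\in A\otimes\Delta$,*
$$\max_t\|f(t)\|_0\le|f|_0\le cB\max_t\|f(t)\|_0 ,$$
*where $c$ is an absolute constant.*

*Proof.* Assume that $\max\|f(t)\|_0<1$, and fix $\rho<1$. By sec. 4 and compactness, there are $\varphi_1,\dots,\varphi_n$ in the unit ball of $A$ such that
$$|\varphi_jf|_0\le B,\qquad \max_j|\varphi_j(w)|\ge\delta_0\quad(|w|\le\rho).$$
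Choose sections $F_j$ of the family $\mathcal A$, of norm at most $2B$, with $F_j(0,\cdot)=\varphi_jf$. By sec. 2 there are $k_j\in A$ with $\sum k_j(w)\varphi_j(\rho w)=1$ and $\sum|k_j|\le K(\delta_0)$. Put
$$F(z,w)=\sum_jk_j(w)F_j(z,\rho w).$$
Then $F(0,\cdot)=f_\rho$ and $\|F(\zeta,t)\|_\zeta\le2BK(\delta_0)$. Hence $|f_\rho|_0\le2BK(\delta_0)$, and we let $\rho\to1$. $\square$

## 6. Applications to the Calderón spaces.

For a Banach space $X$, let $H^\infty(X)$ be the space of bounded holomorphic functions $D\to X$. Let $A(X)$ and $H^p(X)$ ($p<\infty$) be the closures of the analytic polynomials in $C(T;X)$ and $L^p(T;X)$. We use the standard facts of the Calderón theory [7], [2]. We also use the scalar case of (C), which is Jones's theorem [10]; for the circle see also [12].

**Theorem.** *Formulas* (A), (B) *and* (C) *hold, with equivalent norms, for every pair of UMD spaces and every $0<\theta<1$. In* (A) *and* (B) *the constant of equivalence is at most $C=c\,\beta(X_0)^{1-\theta}\beta(X_1)^\theta$.*

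*Proof.* In each formula the left side embeds contractively in the right side. For (A), interpolate the point evaluations. For (C), use Calderón's inequality and Hölder's inequality. For (B), point evaluations map into $[X_0,X_1]^\theta$, which equals $X_\theta$ by reflexivity. Moreover, a function bounded in the reflexive space $X_\theta$ and holomorphic in $X_0+X_1$ is holomorphic in $X_\theta$. We now prove the reverse inclusions.

(A) Apply sec. 5 to the example of sec. 1. By Peetre's theorem for the pair $(A(X_0),A(X_1))$, the interpolation norm of $f\in\mathcal A$ is at most $|f|_0\le C\|f\|_{A(X_\theta)}$. Since $\mathcal A$ is dense in $A(X_\theta)$, completeness gives (A).

(B) Let $\|f\|_{H^\infty(X_\theta)}<1$. By (A) there are Calderón functions $F_\rho$ for the pair $(A(X_0),A(X_1))$, of norm at most $C$, with $F_\rho(\theta)=f_\rho$. Put $G_\rho(s)=\int_\theta^sF_\rho$. Let $G(s)(w)$ be the weak limit of $G_\rho(s)(w)$ in $X_0+X_1$ along an ultrafilter with $\rho\to1$.

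The unit balls of $X_0$ and $X_1$ are weakly compact. So limits of this kind do not increase the norm in $H^\infty(X_0)$, in $H^\infty(X_1)$, or in their sum. Hence $G$ is Lipschitz on the closed strip with values in that sum, and
$$\|G(k+iy)-G(k+iy')\|_{H^\infty(X_k)}\le C|y-y'|\qquad(k=0,1).$$
The Taylor expansions of $G_\rho$ at interior points pass to the limit, by the Cauchy estimates. Thus $G$ is holomorphic and $G'(\theta)=f$. This proves (B).

(C) Let $f\in\mathcal A$ and $\varepsilon>0$. Choose $h$, the exponential of an analytic polynomial, with $\|f(t)\|_{X_\theta}\le|h(t)|\le\|f(t)\|_{X_\theta}+\varepsilon$ on $T$. Then $f/h$ lies in the unit ball of $A(X_\theta)$. Multiplication maps $H^{p_k}\times A(X_k)$ contractively into $H^{p_k}(X_k)$. Bilinear interpolation, Jones's theorem and (A) now bound the interpolation norm of $f=h\cdot(f/h)$ by a constant times $\|f\|_{H^p(X_\theta)}+\varepsilon$. Finally, $\mathcal A$ is dense in $H^p(X_\theta)$. $\square$

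The same factorization gives Jones's theorem for infinitely many spaces and exponents.

**Proposition.** *Let the family be as in sec. 5. Let $p(\zeta)\in[1,\infty]$ be measurable, with $1/p=\int d\zeta/p(\zeta)$ and $1<p<\infty$. Then every $f\in\mathcal A$ equals $F(0,\cdot)$ for some $F\in H^\infty\otimes H^\infty\otimes\Delta$ with*
$$\|F(\zeta,\cdot)\|_{L^{p(\zeta)}(X[\zeta])}\le c_pB\,\|f\|_{L^p(X[0])}\quad\text{a.e.}$$

*Proof.* Assume $f\ne0$. Choose $h$ as above, with $|h(t)|\ge\|f(t)\|_0$ and $\|h\|_p\le2\|f\|_{L^p(X[0])}$. Extend $f/h$ to $G(z,w)$ by sec. 5. By Jones's theorem and Stafney's lemma, there is a Calderón function $H$ of finite rank for $(H^1,H^\infty)$, of norm at most $c_p\|h\|_p$, with $H(1-1/p)=h$. Then $\|H(s)\|_q\le c_p\|h\|_p$ whenever $1/q=1-\operatorname{Re}s$.

Let $\alpha$ be holomorphic in $D$ with $\alpha(0)=1-1/p$, its real part being the Poisson integral of $1-1/p(\zeta)$. Take $F(z,\cdot)=H(\alpha(z))\,G(z,\cdot)$. $\square$

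## 7. The hypothesis and the constant are sharp.

Both arguments below average over translations, a device that goes back to Pisier's counterexample in [3].

**Theorem.** *A Banach space $X$ is UMD if and only if one, or equivalently each, of* (A), (B), (C) *holds for every pair whose two members are isometric to $L^2(T;X)$.*

*Proof.* Put $Y_1=L^2(T;X)$. Since $\beta(Y_1)=\beta(X)$, one direction is sec. 6.

For the converse, identify functions with their Fourier sequences. Let $M$ multiply the $n$-th coefficient by $\min(1,2^n)$. Let $Y_0$ be the space of sequences $y$ with $My\in Y_1$, normed by $\|My\|$, where $\|\cdot\|$ is the norm of $Y_1$. The translations $(\sigma_ty)_n=t^ny_n$ act isometrically on both spaces.

Suppose that one of the formulas holds for $(Y_0,Y_1)$. For holomorphic $g$, the sequence
$$Q_\rho g=\int\sigma_{\bar t}\,g(\rho t)\,dt$$
has no negative frequencies. The two norms agree on such sequences. So $Q_\rho$ maps both endpoint spaces of the formula contractively into $Y_1$. Apply this to the polynomial $g(t)=\sigma_tx$, where $x$ is an analytic polynomial, and let $\rho\to1$. We get $\|x\|\le C\|x\|_{Y_\theta}$, with $C$ independent of $x$.

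Let $y$ be a trigonometric polynomial, and put $y^+=Py$, $y^-=y-Py$. Then
$$\|y^+\|\le C\big(\|My\|^{1-\theta}\|y\|^\theta+\|My^-\|^{1-\theta}\|y^-\|^\theta\big).$$
Replace $y(t)$ by $y(t^N)$ and let $N\to\infty$. The norms of $y$ and $y^\pm$ are unchanged, while $\|My^-\|\to0$. Hence $\|y^+\|\le C\|y^+\|^{1-\theta}\|y\|^\theta$, that is, $\beta(X)\le C^{1/\theta}$. $\square$

There are superreflexive spaces that are not UMD (see [4]). So all three formulas fail for some superreflexive pairs.

**Proposition.** *Let $b:T\to[1,\infty)$ be measurable, and let $R<\exp\int\log b\le\infty$. There are a family on a finite dimensional space with $\beta(X[\zeta])\le b(\zeta)$ and a polynomial $f$ such that*
$$|f|_0>R\max_t\|f(t)\|_0 .$$

*Proof.* After decreasing $b$, we may assume that it takes values $b_0,\dots,b_m$ on sets $E_0,\dots,E_m$, where $b_0=1$, $|E_0|>0$ and $\prod b_k^{|E_k|}>R$.

For $k\ge1$ choose a space $Z_k$ with $\beta(Z_k)=b_k$. ⟨2⟩ Fix $\varepsilon>0$ and choose trigonometric polynomials $y_k\in L^2(Z_k)$ with
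$$\|Py_k\|=1,\qquad\|y_k\|\le(1+\varepsilon)/b_k .$$
Replacing $y_k(t)$ by $ty_k(t^2)$, we may assume that $\hat y_k(0)=0$. Let $d$ bound all their degrees. Let $\lambda_k$ be a norming functional for $Py_k$, and put $a_k(n)=\lambda_k(\hat y_k(n)t^n)$ for $1\le n\le d$. Then $|a_k(n)|\le1$ and $\sum_{n=1}^da_k(n)=1$.

Given $\kappa>0$, let $\Phi$ be the set of divisors of a high power of $d!$, so that $|n\Phi\,\triangle\,\Phi|\le\kappa|\Phi|$ for $1\le n\le d$. Put
$$\Psi=\bigcup_{n\le d}n\Phi,\qquad\Delta=\mathbb C^{\Psi\cup(-\Psi)},\qquad\|x\|_*^2=|\Phi|^{-1}\sum|x_n|^2 .$$
Write $x^\pm$ for the restrictions of $x$ to $\pm\Psi$. On $E_k$ use the norm $N_k$, where
$$N_0(x)^2=\|x^+\|_*^2+\kappa^2\|x^-\|_*^2,$$
$$N_k(x)^2=\frac1{|\Phi|}\sum_{s\in\Phi}\Big\|\sum_{0<|n|\le d}x_{sn}\hat y_k(n)t^n\Big\|_{L^2(Z_k)}^2+\varepsilon^2\|x\|_*^2\qquad(k\ge1).$$
These norms are invariant under $(\sigma_tx)_n=t^nx_n$. The norm $N_0$ is Euclidean. The space $(\Delta,N_k)$ embeds isometrically in an $\ell^2$-sum of copies of $L^2(Z_k)$ and a Hilbert space. Hence $\beta(X[\zeta])\le b(\zeta)$.

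Let $e^\pm$ be the indicator of $\pm\Psi$, and put $f(t)=\sigma_te^+$.

*Lower bound for $|f|_0$.* Put $\ell(x)=|\Phi|^{-1}\sum_{s\in\Phi}x_s$, and suppose that $x=x^+$. Clearly $|\ell(x)|\le N_0(x)$. For $k\ge1$ the number
$$|\Phi|^{-1}\sum_{s\in\Phi}\sum_{n=1}^da_k(n)x_{sn}$$
has modulus at most $N_k(x)$. By Schwarz's inequality it differs from $\ell(x)$ by at most $d\sqrt\kappa\,\|x\|_*$. Thus $|\ell(x)|\le(1+d\sqrt\kappa/\varepsilon)N_k(x)$ for all $k$.

For $g\in\mathcal A$ the vector $\int\sigma_{\bar t}\,g(t)\,dt$ is supported in $\Psi$. So the functional $g\mapsto\ell(\int\sigma_{\bar t}\,g(t)\,dt)$ has norm at most $1+d\sqrt\kappa/\varepsilon$ for every $|\cdot|_\zeta$, and hence for $|\cdot|_0$. Its value at $f$ is $1$. Therefore $\liminf_{\kappa\to0}|f|_0\ge1$.

*Upper bound for $\|f(t)\|_0$.* We have $\|f(t)\|_0=\|e^+\|_0\le\|e^++e^-\|_0+\|e^-\|_0$. As $\kappa\to0$,
$$N_0(e^-)\to0,\qquad N_0(e^++e^-)\to1,\qquad N_k(e^++e^-)^2\to\|y_k\|^2+2\varepsilon^2\quad(k\ge1),$$
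and $N_k(e^-)$ stays bounded. Calderón's inequality for constant sections gives
$$\limsup_{\kappa\to0}\|e^+\|_0\le\prod_{k\ge1}\big((1+\varepsilon)^2b_k^{-2}+2\varepsilon^2\big)^{|E_k|/2}.$$
For small $\varepsilon$, the reciprocal of this product exceeds $R$. $\square$

**Remark.** In Peetre's Radon–Nikodym theorem [14, sec. 6] a hypothesis on one of the two spaces suffices. Here it does not. The construction with $m=1$ gives pairs with $X_0$ Euclidean and arbitrarily large constants in (A). Their $\ell^2$-sum is a pair with $X_0$ a Hilbert space for which (A) fails.

## 8. Other problems.

We have not decided whether, for an individual pair outside the UMD class, formula (C) for finite exponents implies (A). Our proof also uses in an essential way that $z$ and $w$ are single variables, through the outer functions of sec. 1 and sec. 4 and through the lemma of sec. 2. It therefore says nothing about families over the polydisc, which Peetre also had in mind. Nor does it settle the real interpolation of $H^p$ and $H^\infty$ on the tridisc; for the bidisc see [13].

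## Notes.

⟨1⟩ The averaging argument of [14, sec. 4] exhibits such a function as a bounded pointwise limit, in the fibre norms, of functions with continuous boundary values. After multiplication by Gaussian factors, these are limits of sections by Calderón's density lemma [7].

⟨2⟩ The number $\beta(\ell^q_n)$ depends continuously on $q\in[2,\infty]$ and equals $1$ at $q=2$. Also $\beta(\ell^\infty_n)\to\infty$. So every value in $[1,\infty)$ occurs.
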